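# Direct factors are definable: a short proof that Weisfeiler–Leman identifies products of boundedly generated groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All groups are finite. We write $(v,r)$-WL for $r$ rounds of the $v$-dimensional Weisfeiler–Leman algorithm on groups [BS20], in Version II unless stated otherwise. It *identifies* $G$ if it distinguishes $G$ from every non-isomorphic group.

**Previous results.** Brachter and Schweitzer [BS22] showed that direct products of $d$-generated groups have bounded counting WL dimension. Grochow and Levet [GL] showed that $O(\log n)$ rounds suffice, where $n=|G|$. They also showed that the count-free dimension is unbounded on abelian groups.

The main theorem of Johnson, Levet, Vojtěchovský and Widholm [JLVW, Theorem 1.2] concerns products whose indecomposable factors are $O(1)$-generated and either perfect or centerless. It states that these are identified by count-free $(O(1),O(\log\log n))$-WL and by counting $(O(1),O(1))$-WL. I know of no other proof of it.

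**What is new.** We give a shorter proof of a stronger statement.

> **Theorem 1.** Let $G=S_1\times\dots\times S_k\times A$ have order $n$, where $A$ is abelian and each $S_i$ is nonabelian, directly indecomposable and $d$-generated.
>
> (a) If $A$ is $d$-generated, then count-free $(O(d),\,O(d+\log\log n))$-WL identifies $G$.
>
> (b) For every $A$, counting $(O(d),\,O(d))$-WL identifies $G$.

Nontrivial perfect or centerless groups are nonabelian, so the case $A=1$ contains the theorem of [JLVW]. Part (b) answers their Question 7.2. Part (a) answers their Question 7.1, since $A$ is cyclic whenever the decomposition of $G$ is unique.

The proof (Section 3) expresses "these elements generate a direct factor" by a formula and then counts factors. It needs no pebble-game strategies, no theorem on when a decomposition is unique, and no separate recognition of the class.

**A gap in the earlier proof.** The argument in [JLVW] rests on their Corollary 3.6, which says that an indecomposable normal subgroup that is perfect or centerless occurs in every decomposition into indecomposables. This is false. Let

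$$G=\mathrm{SL}_2(5)^3,\qquad H=G/\langle(-1,-1,-1)\rangle\times C_2 .$$

These groups have the same order. Each has exactly three normal copies of $\mathrm{SL}_2(5)$, which pairwise commute and intersect trivially. In $H$, none of them is a direct factor.

To handle such examples in a constant number of rounds, we use the Nikolov–Segal bound on commutator width, once. Part (a) does not use it. Section 4 shows that a uniform bound of this kind is already implicit in the statement of [JLVW].

The appendices, which Theorem 1 does not depend on, give short proofs of the algorithmic theorems of [JLVW].

## 2. Standard tools

Write $X'$ for the derived subgroup of $X$, $C(T)$ for the centralizer of $T$ in the ambient group, and $Y^e$ for the set of $e$-th powers of elements of $Y$.

**Krull–Remak–Schmidt (KRS)** [Rob, 3.3.8]. *Let $X=X_1\times\dots\times X_m$ with indecomposable factors. Their isomorphism types and multiplicities depend only on $X$. Every direct factor $T$ of $X$ has a direct complement $R$ that is a product of some of the $X_i$.*

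If $T$ is indecomposable, then $R$ omits exactly one $X_i$, and $TZ(X)=C(R)=X_iZ(X)$. Hence

$$T\cong X_i\quad\text{and}\quad C(T)=C(X_i).\tag{1}$$

**Prüfer** [Rob, §4.3]. *A subgroup $Z$ of a finite abelian group $B$ is a direct factor if $Z\cap B^e=Z^e$ for all $e\ge1$.*

**Nikolov–Segal** [NS, Theorem 1.7]. *There is a function $g(d)=O(d^3)$ such that, in every $d$-generated finite group $S$, each element of $S'$ is a product of $g(d)$ commutators.* This result depends on the classification of finite simple groups.

**WL and formulas.** The initial color of a tuple is the isomorphism type of the subgroup it generates, with the generators marked. Call any statement determined by this type *atomic*. Examples are $x\in\langle a_1,\dots,a_d\rangle$ and $\langle a_1,\dots,a_d\rangle\cong S$. Formulas are built from atomic ones using Boolean connectives, $\exists$ and $\forall$. In the counting case we also allow "there are exactly $j$ elements $x$ such that".

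A WL round records the old color and the set (in the counting case, the multiset) of colors obtained by changing one coordinate. By induction, the color after $r$ rounds determines the truth of every formula with $v$ variables and quantifier depth at most $r$. So groups that $(v,r)$-WL does not distinguish satisfy the same such sentences.

**Halving** (as in the Rank Lemma of [GL]). Suppose a formula defines a set $Y$, and let $Y^{*j}$ be the set of products of $j$ elements of $Y$. For $j\ge2$,

$$x\in Y^{*j}\iff\exists y\,\exists z\,\bigl(x=yz\ \wedge\ y\in Y^{*\lfloor j/2\rfloor}\ \wedge\ z\in Y^{*\lceil j/2\rceil}\bigr).$$

Reusing $x,y,z$, this defines $Y^{*j}$ with two more variables and $O(\log j)$ more depth.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $T\le X$ and $C=C(T)$. Then $T$ is a direct factor of $X$ if and only if*

$$X=TC\qquad\text{and}\qquad T\cap C'C^e\subseteq Z(T)^e\ \text{ for all }e\ge1 .$$

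*Proof.* Put $Z=Z(T)=T\cap C$. If $X=T\times R$, then $C=Z\times R$, so $X=TC$. The projection $C\to Z$ fixes $Z$ and maps $C'C^e$ into $Z^e$, which gives the inclusion.

Conversely, taking $e=|X|$ gives $Z\cap C'=1$. So $Z$ embeds in $C/C'$, where it satisfies Prüfer's condition. Hence there is a homomorphism $C\to Z$ that is the identity on $Z$. Its kernel $R$ commutes with $T$, meets $T$ trivially, and satisfies $TR=TZR=TC=X$. ∎

**Setup.** Increase $d$ by one, so that $d\ge2$ and, in (a), $A$ is $(d-1)$-generated. Put $\ell=k+1$ in (a) and $\ell=g(d)$ in (b).

Call a formula *short* if it has $O(d)$ variables and depth $O(d+\log\ell)$, with counting allowed only in (b). The implied constants are absolute. Let $H$ be any group satisfying the same short sentences as $G$. Since $k\le\log_2n$ and $g(d)=O(d^3)$, it suffices to prove $H\cong G$. Below, $X$ denotes either $G$ or $H$.

### Step 1. Define direct factors

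For a group $C$, let $K(C)$ be the set of products of $\ell$ elements, each lying in the derived subgroup of some $d$-generated subgroup of $C$. This set lies in $C'$ and contains all commutators. So $K(C)=C'$ if and only if $K(C)$ is closed under multiplication. Moreover,

$$K(C)=C'\quad\text{if $C$ is a direct product of some of the $S_i$ and an abelian group.}\tag{2}$$

In (a), this holds because we can use one element for each $S_i$. In (b), apply Nikolov–Segal in all coordinates at once.

For a $d$-tuple $a$ in $X$, put $T=\langle a\rangle$ and $C=C(a)$. Membership in $T$ and in $C$ is atomic. Membership in $K(C)$ is short, by halving. Call $a$ *certified* if:

1. for every $x$ there is $t\in T$ with $t^{-1}x\in C$;
2. $K(C)$ is closed under multiplication;
3. for all $u\in K(C)$ and $c\in C$, we have [for every $e\ge1$, if $uc^e\in T$ then $uc^e\in Z(T)^e$].

The bracketed statement is atomic in $(a,u,c)$, so being certified is short. By Lemma 2,

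$$a\text{ is certified}\iff T\text{ is a direct factor of }X\text{ and }K(C)=C'.\tag{3}$$

By (2), every $d$-tuple in $G$ that generates one of the $S_i$ is certified.

### Step 2. Count the nonabelian factors

Fix a decomposition of $X$ into indecomposables $X_i$, refining the given one if $X=G$. Let $S$ be an isomorphism type occurring exactly $m\ge1$ times among $S_1,\dots,S_k$. An *$S$-tuple* is a certified tuple that generates a copy of $S$.

Say that an $S$-tuple $a$ *finds* $X_i$ if $C(a)=C(X_i)$. By (1), it finds a factor isomorphic to $S$. It finds no other, because a nonabelian factor centralizes every other factor but not itself.

Let $m_X$ be the number of factors found by $S$-tuples. Then $m_G=m$, and we claim that $m_H=m$.

Define the *weight* of $x\in X$ as the number of found factors in which $x$ has a noncentral coordinate. Having weight $0$ is short, since it says that $x$ commutes with every $S$-tuple.

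*In (b),* exactly $|X|/|S:Z(S)|^{m_X}$ elements have weight $0$. Short sentences specify both this number and $|X|$. Hence $m_H=m$.

*In (a),* an element $x$ has weight at most $1$ if and only if all $S$-tuples not commuting with $x$ have the same centralizer. For $j\ge1$, it has weight at most $j$ if and only if it is a product of $j$ elements of weight at most $1$. By halving, and since $m\le\ell$, the sentence "the largest weight is $m$" is short. The largest weight is $m_X$, so $m_H=m$.

### Step 3. Identify what remains

The short sentence "every element that commutes with all $S_i$-tuples, for all $i$, is central" holds in $G$, and hence in $H$. A factor of $H$ that is never found commutes with all these tuples, so it is abelian. Together with Step 2, this gives

$$H\cong S_1\times\dots\times S_k\times B\qquad\text{with $B$ abelian.}$$

*In (b),* $G$ and $H$ have equally many central elements of each order, so $Z(G)\cong Z(H)$. Cancelling $\prod Z(S_i)$ by KRS gives $A\cong B$.

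*In (a),* $K(G)$ is closed under multiplication by (2), and hence so is $K(H)$. By (3), a central tuple in either group is certified exactly when it generates a direct factor. So $G$ and $H$ have the same $d$-generated abelian direct factors up to isomorphism. By KRS, so do $A$ and $B$.

In particular, $B\cong A\times E$ for some $E$. If $E\ne1$, it has a nontrivial cyclic direct factor $E_0$. Then $A\times E_0$ is a $d$-generated direct factor of $B$ that is too large to be one of $A$. So $E=1$. ∎

### Version I

The same argument gives [JLVW, Theorem 1.5].

**Corollary 3.** *Count-free $(O(1),O(\log\log n))$-WL Version I identifies every direct product of nonabelian simple groups.*

*Proof.* In Version I the atomic formulas are $xy=z$ and $x=y$. By [BKL], each nonabelian simple group $S$ has seven generators in which every $s\in S$ is a word $w_s$ of length $O(\log|S|)$. Halving the word expresses $x=w_s(a)$ with $O(1)$ variables and depth $O(\log\log n)$.

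Now call a $7$-tuple $a$ an $S$-tuple if $s\mapsto w_s(a)$ is an injective homomorphism whose image $T$ satisfies $X=TC(T)$. This condition and membership in $C(T)$ are expressible within the same bounds. Since $Z(T)=1$, the subgroup $T$ is a direct factor.

Step 2 and the first paragraph of Step 3 apply with $C(T)$ in place of $C(a)$. Finally $B=1$, because $H$, like $G$, is centerless. ∎

## 4. Why part (b) needs a uniform bound

This section is not part of the proof. It explains why an input such as Nikolov–Segal appears.

**Proposition 4.** *Let $S$ be perfect and let $Z\le Z(S)$ have prime exponent $p$. If counting $(v,r)$-WL identifies every direct power of $S$, then $|Z|\le|S/Z|^{M}$, where $M=2^{v+r}$.*

A perfect central extension of a $d$-generated group is $d$-generated. So part (b), already as stated in [JLVW], implies that the Schur multiplier of every $d$-generated perfect group $Q$ has $p$-rank $O_d(\log_p|Q|)$. I know no proof of this that avoids the classification.

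*Proof.* Suppose $|Z|>|S/Z|^M$. Let $G$ be the direct product of $|Z|$ copies of $S$, and let $V\le G$ be the product of the copies of $Z$. Choose $z\in V$ whose coordinates list $Z$. Put $H=G/\langle z\rangle\times C_p$. This group is not perfect, so $H\not\cong G$.

Let $\pi:G\to H$ be the natural map and put $V^*=\pi(V)\times C_p$. Then $V$ and $V^*$ are central of exponent $p$ and have equal order. The map $\pi$ induces an isomorphism $G/V\cong H/V^*$.

Call a pair of tuples $(g,h)$ *$m$-good* if $h_i\in\pi(g_i)V^*$ for all $i$, and

$$w(g;y)=1\iff w(h;\pi y)=1$$

for all $m$-tuples $y$ in $G$ and all words $w$ in which each $y$-variable has exponent sum divisible by $p$.

The empty pair is $M$-good. Indeed, such a word in $M$ variables takes at most $|S/Z|^M$ values on $S$, whereas every nontrivial power of $z$ has $|Z|$ distinct coordinates.

Suppose $(g,h)$ is $(2m+1)$-good. We construct a bijection $f:G\to H$ such that appending any pair $x,f(x)$ gives an $m$-good pair. Fix a coset $sV$, and consider $x=su$ and $f(x)=\pi(s)u^*$ with $u\in V$ and $u^*\in V^*$.

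Take an equation $w(g,x;y)=1$ as in the definition, and its counterpart in $H$. If $w(g,s;y)\notin V$, both fail. If $p$ divides the exponent sum of $x$, they are equivalent by goodness.

In the remaining case, replace $w$ by a power prime to $p$ so that this exponent sum is $-1$ modulo $p$. The two equations then read

$$u=w(g,s;y)\qquad\text{and}\qquad u^*=w(h,\pi s;\pi y).$$

Given two choices $(w_1,y_1)$ and $(w_2,y_2)$, apply goodness to $w_1w_2^{-1}$, with the $2m+1$ entries of $s,y_1,y_2$ as its $y$-variables. It shows that the two values of $u$ agree exactly when the two values of $u^*$ do. So these pairs $(u,u^*)$ form a partial bijection $V\to V^*$. Any extension to a bijection defines $f$ on $sV$.

A $0$-good pair has equal initial colors. Duplicator therefore survives $v+r$ rounds of the bijective game, so $G$ and $H$ agree on all counting sentences of depth $v+r$ [He]. Such sentences specify the sizes of the color classes of $(v,r)$-WL. Hence $G$ is not identified. ∎

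## Appendix A. Decomposition and canonization in logspace

Theorems 1.8 and 1.9 of [JLVW] give $\mathsf{AC}^3$ bounds for the following two problems. The logspace bound answers their Question 7.3. It also gives their logspace isomorphism test (Corollary 1.3) without Nikolov–Segal.

**Theorem 5.** *From the multiplication table of any group $X$, a decomposition into indecomposables can be computed in logspace. If the factors are $O(1)$-generated, so can a canonical labeling.*

*Proof.* Generated subgroups are computable in logspace by undirected connectivity [Re]. So the test in Lemma 2, where $e\le|X|$ suffices, is in logspace. So is *sifting* a list, by which we mean keeping the entries not generated by their predecessors.

*The abelian part.* For each $x$ whose image $\bar x\in X/X'$ has prime-power order $q=p^h>1$, put $s(x)=\bar x^{q/p}$. Call $x$ *special* if it is central and itself has order $q$. List these $x$ by decreasing $q$, with special elements first in ties, and sift the elements $s(x)$.

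The kept $s(x)$ that come from $p$-power orders at least $q$ form a basis of $\{y\in(X/X')^{q/p}:y^p=1\}$. The dimension of this space is the number of cyclic $p$-factors of $X/X'$ of order at least $q$. So the kept $\bar x$ are independent and generate a subgroup of full order. They are therefore a basis of $X/X'$.

Let $B$ be generated by the kept special elements. Let $X_0$ be the preimage of the span of the other kept elements. Since $B$ is central and embeds in $X/X'$, we have $X=X_0\times B$, and we have a basis of $B$.

The group $X_0$ has no nontrivial abelian direct factor. Otherwise $X_0=\langle z\rangle\times R$ with $z$ of prime-power order $q>1$, and $z$ is special. Then $s(z)\in X_0/X'$ is spanned by earlier non-special entries for the same prime, and these come from orders greater than $q$. So $s(z)$ is a $q$-th power in $\langle\bar z\rangle\times R/R'$, which is impossible.

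*The other factors.* We may now assume $X=X_0$. Put $Z=Z(X)$. In the spirit of [KN], list the elements by increasing conjugacy class size and sift. This gives generators $g_1,\dots,g_t$ with $t\le\log_2|X|$.

If $X=T\times R$, each $g_j$ lies in $TZ$ or in $RZ$. Otherwise both of its components would have smaller classes and would precede it. Hence $TZ$ is one of the at most $|X|$ subgroups $U_J=\langle Z,\,g_j:j\in J\rangle$.

Split the abelian part off each $U_J$, leaving $T_J$. If $U_J=TZ=T\times Z(R)$, then KRS gives $U_J=T_J\times Z(R)$, and so $X=T_J\times R$.

Among the nontrivial $T_J$ that pass the test of Lemma 2, choose one for each minimal value of $T_JZ$. If $X=\prod X_i$ is a decomposition into indecomposables, KRS shows that the chosen groups are direct factors $T_i\cong X_i$ with $T_iZ=X_iZ$, one for each $i$. By KRS again, $T_i$ can replace $X_i$, one index at a time. So $X=\prod T_i$.

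*Canonization.* For each generating $d$-tuple of $T_i$, follow the logspace universal exploration sequence of [Re] from the identity in the edge-labeled Cayley graph. Number the elements in order of first visit. Choose a tuple that gives the lexicographically least multiplication table.

Sort all the factors by these tables, and order $X$ lexicographically by coordinates. The $i$-th coordinate of $x$ is the unique $t\in T_i$ with $t^{-1}x$ in the product of the other factors. The resulting table depends only on the isomorphism type of $X$. ∎

## Appendix B. Central quasigroups

A quasigroup is *central* if $x*y=\phi x+\psi y+c$ over an abelian group $A$, with $\phi,\psi\in\operatorname{Aut}A$.

**Theorem 6** ([JLVW, Theorem 1.12]). *Isomorphism between a central quasigroup and an arbitrary quasigroup, both given by tables of order $n$, is in $\mathsf{NC}$.*

*Proof.* Fix an element $e$. In a central quasigroup, $(x/e)*(e\backslash y)=x+y-e*e$. This recovers the addition up to a shift of origin, and such a shift preserves the affine form. Then $c=0*0$, $\phi x=x*0-c$ and $\psi y=0*y-c$. So we can test centrality and find these data in logspace.

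Put $I_i=\operatorname{im}(1-\phi_i-\psi_i)$. By [SV, Theorem 2.4], two central quasigroups are isomorphic if and only if some isomorphism $\gamma:A_1\to A_2$ intertwines the $\phi_i$ and the $\psi_i$ and satisfies $\gamma c_1\equiv c_2\pmod{I_2}$.

Make $M_i=A_i\oplus A_i/I_i\oplus\mathbb Z/n$ a module with the following operators, each extended by zero:

- the three projections;
- $\phi_i$ and $\psi_i$;
- the quotient map $A_i\to A_i/I_i$;
- the map $\mathbb Z/n\to A_i/I_i$ sending $1$ to $c_i+I_i$.

A module isomorphism amounts to an intertwining isomorphism $\gamma$ and a unit $\lambda$ of $\mathbb Z/n$ with $\gamma c_1\equiv\lambda c_2$. Passing to $\lambda^{-1}\gamma$ shows that the quasigroups are isomorphic exactly when the modules are.

Since $|M_i|\le n^3$, Theorem 5 provides bases, in which the modules have descriptions of $O(\log^3n)$ bits. It remains to test module isomorphism in time polynomial in this length. We use the splitting idea of [BL, CT].

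By solving linear congruences, find additive generators $f_a$ of $\operatorname{Hom}(M_1,M_2)$ and $g_b$ of $\operatorname{Hom}(M_2,M_1)$. If $M_1\cong M_2\ne0$, the products $g_bf_a$ generate $\operatorname{End}(M_1)$ additively. This ring maps onto a full matrix ring over a finite field, where nilpotent elements have trace zero. So some product $gf=g_bf_a$ is not nilpotent.

Take $t\ge3\log_2n$. By Fitting's lemma, the images of $(gf)^t$ and $(fg)^t$ are nonzero direct summands, and $f$ is an isomorphism between them. By Krull–Schmidt for modules, we may replace $M_1$ and $M_2$ by the two kernels and repeat.

Accept if both modules become zero, and otherwise reject when no such product exists. There are $O(\log n)$ iterations, each taking polylogarithmic time. ∎
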